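\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The one-phase problem for caloric measure]{The one-phase problem for caloric measure in two space dimensions}
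\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^2\times\R$ be a two-sided parabolic chord-arc domain. We prove that if the logarithm of the Poisson kernel for the heat equation has vanishing mean oscillation, then $\partial\Omega$ is vanishing Reifenberg flat and the spatial unit normal has vanishing mean oscillation. No flatness is assumed a priori. This was known for sufficiently flat domains and in one space dimension, and it is false in four or more space dimensions.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the problem of recovering the regularity of a time-varying domain from the regularity of its caloric measure. For harmonic measure, Kenig and Toro \cite{KT} showed that a sufficiently flat chord-arc domain whose Poisson kernel has logarithm in VMO has its unit normal in VMO. This is an endpoint version of a theorem of Alt and Caffarelli \cite{AC}. The corresponding question for the heat equation goes back to Hofmann, Lewis and Nystr\"om \cite{HLN}. After partial results in \cite{HLN} and \cite{Ny}, Engelstein answered it for flat domains.

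\begin{theorema}[\cite{E1}]
Let $\Omega\subset\R^n\times\R$ be a parabolic chord-arc domain which is $\delta$-Reifenberg flat, with $\delta$ small enough. If its Poisson kernel $h$ satisfies $\log h\in\VMO$, then $\Omega$ is a vanishing chord-arc domain. In particular, it is vanishing Reifenberg flat.
\end{theorema}

In \cite{E2} Engelstein removed the flatness assumption for $n=1$, where each component of the boundary turns out to be a graph. As far as we know, all the results for $n\geq2$ require a flatness or smallness condition. In the elliptic setting, Azzam, Mourgoglou and Tolsa found that in low dimension a topological condition can replace flatness.

\begin{theoremb}[\cite{AMT}]
If $\Omega\subset\R^3$ is a two-sided chord-arc domain and the logarithm of its Poisson kernel is in $\VMO$, then so is its unit normal. This fails in $\R^d$ for $d\geq4$.
\end{theoremb}

Our main result removes the flatness assumption from the parabolic problem in two space dimensions. The terminology is explained in Section \ref{sec:prelim}.

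\begin{theorem}\label{teo1}
Let $\Omega\subset\R^2\times\R$ be a two-sided parabolic chord-arc domain with surface measure $\sigma$, and let $h$ be its Poisson kernel with pole at infinity. If $\log h\in\VMO(\sigma)$, then $\partial\Omega$ is vanishing Reifenberg flat and the spatial unit normal $\nu$ belongs to $\VMO(\sigma)$.

If instead the pole is a point $(x_0,t_0)\in\Omega$ and $\log h$ is locally in $\VMO$ on $\partial\Omega\cap\{t<t_0\}$, then both conclusions hold locally on this set.
\end{theorem}

The statement is false for $n\geq4$ (see Section \ref{sec:counter}), and we leave the case $n=3$ open. We do not discuss the vanishing Carleson condition, which is also part of the conclusion of Theorem A.

Theorem \ref{teo1} will follow from a Liouville theorem for weak solutions of the flame propagation problem of Caffarelli and V\'azquez \cite{CV}. No rectifiability is assumed here.

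\begin{theorem}\label{teo2}
Let $\Omega\subset\R^2\times\R$ be a two-sided parabolic NTA domain. Let $u\geq0$ be continuous on $\R^3$, caloric in $\Omega$, and zero outside $\Omega$. Suppose that
\[
|\nabla u|\leq1\ \text{ in }\Omega,\qquad \Delta u-\partial_tu\geq|\nabla\chi_\Omega|\ \text{ as measures in }\R^3.
\]
Then $\Omega$ is a half-space and $u(x,t)=(x\cdot e+c)^+$ for some unit vector $e$ and some $c\in\R$.
\end{theorem}

The strategy is that of \cite{AMT}. There, Weiss' monotonicity formula turns blow-downs into cones, the two-sided NTA condition forces the link of such a cone to be a single curve, and the gradient bound gives a sign to the curvature of this curve, as in \cite{CJK}. Two obstacles appear in the parabolic case.

The first is that the parabolic monotonicity formula \cite{We} needs an energy identity with $\partial_tu\in L^2_{loc}$, while for our weak solutions we only know that $|\partial_tu|\lesssim\dist(\cdot,\partial\Omega)^{-1}$. We show in Section \ref{sec:csf} that the exterior of $\Omega$ is a supersolution of the curve shortening flow. Since this flow consumes area at the fixed rate $2\pi$, the total amount by which the exterior outgrows the flow is locally finite. Each singular point contributes to this amount at every scale. It follows that the singular set is small enough to be cut off in the energy identity.

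The second obstacle is that self-similar solutions are no longer cones, and their zero sets have no evident convexity. We prove in Section \ref{sec:shrink} that the topological information forces the positive phase to be star-shaped, and then that the solution is flat. This two-step scheme is modelled on Brendle's classification of genus zero shrinkers \cite{Br}. The second step adapts the curvature quotient of Huisken \cite{Hu} (see also \cite{CM}), with a boundary computation like that of Jerison and Savin \cite{JS}. Self-similar solutions of our problem have been studied recently by Liu, Munoz and Zhao \cite{LMZ}, who classify the radial ones and observe that Huisken's argument does not seem to carry over directly.

\section{Preliminaries}\label{sec:prelim}

Points of $\R^3=\R^2\times\R$ are written $X=(x,t)$, or $X=(x_X,t_X)$. The operators $\nabla$ and $\Delta$ act on $x$. We set $\|X\|=\max(|x|,|t|^{1/2})$ and $Q_r(X)=\{Y:\|Y-X\|<r\}$, with $Q_r=Q_r(0)$. The parts of $Q_r(X)$ where $t\geq t_X$ and $t\leq t_X$ are $Q_r^+(X)$ and $Q_r^-(X)$. For $E\subset\R^3$, $E_t$ is the slice at time $t$. Given an open set $\Omega$, we put $Z=\R^3\setminus\overline\Omega$, and $\delta(X)$ denotes the parabolic distance from $X$ to $\partial\Omega$. A \emph{rising path} is a continuous curve of the form $t\mapsto(c(t),t)$. The notation $a\lesssim b$ means $a\leq Cb$, with $C$ depending only on the constants in the definitions below.

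\begin{definition}\label{defnta}
An open set $\Omega$ with $\partial\Omega\ne\varnothing$ is a \emph{two-sided parabolic NTA domain} if there are $M\geq2$ and a function $C(\Lambda)$ such that the following hold for both $O=\Omega$ and $O=Z$.
\begin{itemize}
\item[(a)] For $P\in\partial\Omega$ and $r>0$, each of the sets $O\cap Q_r^\pm(P)$ contains a cylinder $Q_{r/M}(A)$. We denote its center by $A_O^\pm(P,r)$.
\item[(b)] Let $X,Y\in O$, with $t_X<t_Y$, satisfy $\delta(X),\delta(Y)>\rho$, $\|X-Y\|<\Lambda\rho$ and $\|X-Y\|<10M(t_Y-t_X)^{1/2}$. Then there is a rising path from $X$ to $Y$ in $O$ on which $\delta\geq\rho/C(\Lambda)$ and $|c(t)-c(t')|\leq C(\Lambda)|t-t'|^{1/2}$.
\end{itemize}
\end{definition}

These are the corkscrew and Harnack chain conditions; the path in (b) is obtained by joining the centers of a chain. Individual time slices are not required to be connected.

The aperture $10M$ allows us to join any point of $O\cap\overline{Q_r(P)}$ to $A_O^\pm(P,2Mr)$. Applying this at the scales $(2M)^j\delta(X)$ around a boundary point nearest to $X$, we find that
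\begin{equation}\label{john}
\begin{gathered}
\text{every $X\in O\cap Q_r(P)$ lies on a rising path in $O\cap Q_{Cr}(P)$}\\
\text{from $A_O^-(P,6Mr)$ to $A_O^+(P,6Mr)$.}
\end{gathered}
\end{equation}
In particular, $O\cap\{t<T\}$ is connected for every $T$, and each point of $O$ starts rising paths in $O$ of arbitrarily long duration. Also, every slice of $Q_{Cr}(P)$ with $|t-t_P|\leq r^2$ meets both $\Omega$ and $Z$. By (a), $\partial\Omega=\partial Z$ and this set has zero Lebesgue measure.

\begin{definition}
The surface measure is $\sigma(E)=\int\HH^1((E\cap\partial\Omega)_t)\,dt$. A two-sided parabolic NTA domain is \emph{chord-arc} if $\sigma(Q_r(P))\approx r^3$ for all $P\in\partial\Omega$ and $r>0$, and $\partial\Omega$ is parabolic uniformly rectifiable. The latter means that $\beta(P,r)^2\,d\sigma(P)\,dr/r$ is a Carleson measure, where
\[
\beta(P,r)^2=\inf_L\,r^{-5}\int_{Q_r(P)}\dist(Y,L)^2\,d\sigma(Y)
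\]
and $L$ ranges over the planes parallel to the time axis.
\end{definition}

For almost every $t$, the perimeter measure of $\Omega_t$ is at most $\HH^1|_{(\partial\Omega)_t}$. Hence $\nabla\chi_\Omega=\nu\,\sigma$ with $|\nu|\leq1$, and $\nu$ is the measure theoretic inner normal of the slices. A function is in $\VMO(\sigma)$ if its mean oscillation on $Q_r(P)$ tends to $0$ as $r\to0$, uniformly in $P\in\partial\Omega$. We call $\partial\Omega$ \emph{vanishing Reifenberg flat} if, in $Q_r(P)$, it lies within Hausdorff distance $o(r)$ of a plane parallel to the time axis, uniformly in $P$. In the local versions, uniformity is asked only on compact sets.

A Green function with pole at infinity is a continuous function $u$ on $\R^3$ which is positive and solves $\Delta u+\partial_tu=0$ in $\Omega$, and vanishes elsewhere. The Poisson kernel is defined by $\Delta u+\partial_tu=h\sigma$. For a finite pole, the Green function satisfies the same equation away from the pole.

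We write $\omega^Y$ for caloric measure and $U[g](Y)=\int g\,d\omega^Y$. Because of the corkscrew points $A^-_Z$, there are $K,c>0$ such that
\begin{equation}\label{bourgain}
\omega^Y\bigl(Q_{K\delta(Y)}(Y)\bigr)\geq c\quad\text{for all }Y\in\Omega,
\end{equation}
and bounded solutions which vanish on a piece of $\partial\Omega$ are H\"older continuous there.

We will use the following theorem of Bortz, Hoffman, Hofmann, Luna-Garc\'ia and Nystr\"om \cite[Corollary 1]{BHHLN}. If an open set has interior corkscrews, and its boundary is parabolic uniformly rectifiable, time-symmetric AD-regular and has two-sided corkscrews, then the $L^p$ Dirichlet problem for the heat equation is solvable for some $p<\infty$. (A converse is proved in \cite{BHMN}.) Our chord-arc domains satisfy these assumptions. Indeed, the segment from $A_\Omega^\pm(P,r)$ to $A_Z^\pm(P,r)$ contains a boundary point, which yields time-symmetric regularity. The bound for the non-tangential maximal function then gives, for some $1<p<\infty$,
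\begin{equation}\label{Dp}
U[g](Y)\lesssim\delta(Y)^{-3/p}\,\|g\|_{L^p(\sigma)}\quad\text{for }Y\in\Omega,\ g\geq0.
\end{equation}

\begin{definition}
We denote by $\CC$ the class of pairs $(\Omega,u)$ satisfying the hypotheses of Theorem \ref{teo2}, with $M$ and $C(\Lambda)$ fixed.
\end{definition}

This class is invariant under translations, spatial rotations, and the dilations $u\mapsto r^{-1}u(rx,r^2t)$. We say that $\Omega_k\to\Omega$ if the signed distances to the boundaries converge locally uniformly.

\begin{lemma}\label{lemcomp}
If $(\Omega,u)\in\CC$, then $0<u\lesssim\delta$ in $\Omega$. Any sequence in $\CC$ with $0\in\partial\Omega_k$ has a subsequence converging to some $(\Omega,u)\in\CC$, in the sense that $\Omega_k\to\Omega$, $u_k\to u$ locally uniformly, and $\chi_{\Omega_k}\to\chi_\Omega$, $\nabla u_k\to\nabla u$ a.e.
\end{lemma}

\begin{proof}
The slice through $Y\in\Omega$ meets $Z$ within distance $C\delta(Y)$ of $Y$, so $u\lesssim\delta$. Suppose that $u(X)=0$ for some $X\in\Omega$. Fix $P\in\partial\Omega$, and for $R$ large take a boundary point $P'$ on the segment from $A_\Omega^-(P,R)$ to $A_Z^-(P,R)$. By (b) and the strong maximum principle, $u=0$ in $Q_{R/2M}(P')$. Then $\nabla\chi_\Omega=0$ there. This is absurd, because the slices near $P'$ meet both $\Omega$ and $Z$.

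The signed distances are equicontinuous, and (a), (b) pass to the limit. The $u_k$ are equicontinuous by the bound $u_k\lesssim\delta$ and interior estimates. The inequality between measures is preserved by lower semicontinuity of the total variation.
\end{proof}

Limits of dilations of $(\Omega,u)\in\CC$ around a boundary point are called \emph{blow-ups} if $r\to0$ and \emph{blow-downs} if $r\to\infty$.

\section{The gradient of a pseudo-blow-up is at most one}\label{sec:blow}

In this section we assume the hypotheses of Theorem \ref{teo1}. The geometric conditions are symmetric in time, so we reverse time. Thus $\Delta u-\partial_tu=h\sigma$, either in $\R^3$ or in an open half-space of times.

Let $r_k\to0$ and $P_k=(x_k,t_k)\in\partial\Omega$. For a finite pole, the $P_k$ are confined to a compact subset of that half-space. Let $\log\lambda_k$ be the $\sigma$-mean of $\log h$ on $Q_{r_k}(P_k)$, and set
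\[
u_k(x,t)=\frac{u(x_k+r_kx,\,t_k+r_k^2t)}{\lambda_kr_k}.
\]
Denote by $\Omega_k$ and $\sigma_k$ the rescaled domain and its surface measure, and by $h_k$ the rescaling of $h/\lambda_k$. Then $\Delta u_k-\partial_tu_k=h_k\sigma_k$ on sets which exhaust $\R^3$. By the John--Nirenberg inequality,
\begin{equation}\label{JN}
\int_{Q_R}|h_k-1|^q\,d\sigma_k\to0\quad\text{for all }R,q<\infty.
\end{equation}

\begin{lemma}\label{lemconv}
For $Y\in\Omega_k\cap Q_R$ and $k$ large,
\begin{equation}\label{upper}
\frac{u_k(Y)}{\delta(Y)}+|\nabla u_k(Y)|\lesssim\delta(Y)^{-3}\int_{Q_{C\delta(Y)}(Y)}h_k\,d\sigma_k.
\end{equation}
Along a subsequence, $\Omega_k\to\Omega_\infty$ and $u_k\to u_\infty$ locally uniformly. The function $u_\infty$ is caloric in $\Omega_\infty$, vanishes outside, and satisfies $u_\infty\lesssim\delta$. Moreover,
\begin{equation}\label{sigmalim}
\sigma_k\rightharpoonup\Delta u_\infty-\partial_tu_\infty\geq|\nabla\chi_{\Omega_\infty}|.
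\end{equation}
\end{lemma}

\begin{proof}
Let $P\in\partial\Omega_k$ and $Q=Q_{4Mr}(P)$. In $Q$ write $u_k=H-G$, where $H\geq u_k$ is caloric and $G$ is the Green potential of $h_k\sigma_k$. The point $A=A_Z^+(P,2Mr)$ satisfies $u_k(A)=0$, $\delta(A)\geq2r$ and $t_A\geq t_P+4r^2$. So, by Harnack's inequality,
\[
\sup_{Q_r(P)}u_k\lesssim H(A)=G(A)\lesssim r^{-2}\int_Qh_k\,d\sigma_k.
\]
Together with interior estimates, this gives \eqref{upper}. From \eqref{JN} with $q=6$ we get $u_k\lesssim\delta+o(1)\delta^{1/2}$ in $Q_R$. The convergence follows as in Lemma \ref{lemcomp}. Finally, \eqref{sigmalim} is a consequence of \eqref{JN} and of the inequality $\sigma_k\geq|\nabla\chi_{\Omega_k}|$.
\end{proof}

We call $(\Omega_\infty,u_\infty)$ a \emph{pseudo-blow-up}, as in \cite{KT}.

\begin{lemma}\label{lemnt}
For $\sigma$-a.e.\ $P$ in the set where $\Delta u-\partial_tu=h\sigma$, we have $\limsup|\nabla u(Y)|\leq h(P)$ as $Y\to P$ with $Y\in\Omega$ and $\|Y-P\|\leq K\delta(Y)$.
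\end{lemma}

\begin{proof}
First we check that $\limsup_{r\to0}r^{-3}\sigma(Q_r(P))\leq4$ for $\sigma$-a.e.\ $P$. Fix $\ve>0$. Let $F_j$ be the set of $(x,t)\in\partial\Omega$ such that $\HH^1((\partial\Omega)_t\cap B)\leq(1+\ve)\diam B$ for all open discs $B\ni x$ of diameter less than $1/j$. It is enough to test rational discs, so $F_j$ is measurable. By the upper convex density theorem \cite[Theorem 2.3]{Fa} and Fubini, $\bigcup_jF_j$ has full measure. For $2r<1/j$ we have $\sigma(F_j\cap Q_r(P))\leq4(1+\ve)r^3$. Since almost every point of $F_j$ is a density point, the claim follows.

The Carleson condition implies that $\beta(P,r)\to0$ as $r\to0$ for a.e.\ $P$. Let $P$ be a Lebesgue point of $\log h$ with these two properties, and let $Y_k\to P$ as in the statement. Take a pseudo-blow-up with $P_k=P$ and $r_k=\delta(Y_k)$, so that $\lambda_k\to h(P)$.

By AD-regularity, $\partial\Omega_\infty$ lies in a plane parallel to the time axis. So after a rotation $\Omega_\infty=\{x_2>0\}$. Odd reflection and Liouville's theorem give $u_\infty=ax_2^+$, and \eqref{sigmalim} gives $4a\leq\liminf\sigma_k(Q_1)\leq4$. The rescaled points $Y_k$ stay in a compact subset of $\Omega_\infty$. Hence $|\nabla u(Y_k)|\to a\,h(P)\leq h(P)$ along the subsequence.
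\end{proof}

\begin{propo}\label{propblow}
Every pseudo-blow-up belongs to $\CC$.
\end{propo}

\begin{proof}
It remains to show that $|\nabla u_\infty|\leq1$. Fix $R$ large. The function $b=(|\nabla u_k|-1)^+$ is subcaloric in $\Omega_k\cap Q_{2R}$ for $k$ large. Put $\vphi_k=|h_k-1|\chi_{Q_{C_1R}}$ with $C_1$ a large constant, and let $\MM$ be the Hardy--Littlewood maximal operator of $\sigma_k$. By \eqref{upper},
\begin{equation}\label{bM}
b(Y)\leq C\bigl(1+\MM\vphi_k(P)\bigr)\quad\text{if }Y\in\Omega_k\cap\overline{Q_R},\ P\in\partial\Omega_k\cap Q_{K\delta(Y)}(Y).
\end{equation}
For $\eta>0$, let $g_\eta(P)$ be the supremum of $b(Y)$ over those $Y$ in \eqref{bM} with $\delta(Y)\leq\eta$, and let $g_\eta(P)=0$ if there are none. This function is lower semicontinuous. It is dominated by a fixed function in $L^p(\sigma_k)$, by \eqref{bM}. By Lemma \ref{lemnt}, $\lim_{\eta\to0}g_\eta\leq\vphi_k$ a.e.

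From \eqref{bourgain} we deduce that, in $\Omega_k\cap\overline{Q_R}$,
\[
b\leq C\,U[g_\eta]\ \text{ where }\delta\leq\eta,\qquad b\leq C+C\,U[\MM\vphi_k]\ \text{ everywhere.}
\]
Let $v$ be the bounded caloric function in $\Omega_k\cap Q_R$ with boundary values $0$ on $\partial\Omega_k$ and $1$ on the rest of the parabolic boundary. The maximum principle in $\Omega_k\cap Q_R\cap\{\delta>\eta\}$ yields
\[
b\leq C\bigl(U[g_\eta]+U[\MM\vphi_k]+v\bigr).
\]
Let $\eta\to0$. The estimate \eqref{Dp} is scale invariant, and $v$ is H\"older continuous at $0\in\partial\Omega_k$. So for some $\theta>0$,
\[
b(Y)\lesssim\delta(Y)^{-3/p}\|\vphi_k\|_{L^p(\sigma_k)}+(\|Y\|/R)^\theta.
\]
For fixed $Y\in\Omega_\infty$, we let $k\to\infty$, using \eqref{JN}, and then $R\to\infty$.
\end{proof}

\section{Flat points are regular}\label{sec:flat}

From here until Section \ref{sec:proofs}, $(\Omega,u)\in\CC$. Note that $u$ is subcaloric in $\R^3$ and $1$-Lipschitz in $x$. The flatness theorems in \cite{AW} and \cite{E1} assume, respectively, a variational structure and Reifenberg flatness. We have neither, so we give a proof, following the method of De Silva \cite{DS}.

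\begin{lemma}\label{lemhalf}
Suppose that $0\in\partial\Omega$ and $u\leq ax_2^+$ for $t\leq0$. Then $a\geq1$. If $a=1$, then $u=x_2^+$ for $t\leq0$.
\end{lemma}

\begin{proof}
Let $a_*$ be the infimum of the admissible $a$ over the whole class $\CC$. By Lemma \ref{lemcomp} it is attained, and it is positive.

For any admissible pair and $a$, the function $ax_2-u$ is non-negative and supercaloric in $\{x_2>0,\,t\leq0\}$. If it does not vanish identically, Hopf's lemma gives $u\leq(a-c)x_2^+$ in some $Q_r^-$, with $c>0$. Then $a-c$ is admissible for a blow-up.

Hence a pair attaining $a_*$ has $u=a_*x_2^+$ for $t\leq0$, and $\Delta u-\partial_tu\geq|\nabla\chi_\Omega|$ forces $a_*\geq1$. The same alternative proves the last assertion.
\end{proof}

For $P\in\partial\Omega$, we say that $u$ is \emph{$\ve$-flat} in $Q_r^-(P)$ in the direction $e$ if, in this cylinder,
\[
((x-x_P)\cdot e-\ve r)^+\leq u\leq((x-x_P)\cdot e+\ve r)^+.
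\]

\begin{rem}\label{remstab}
Suppose that this holds with $0<\ve\leq1/10$, that $(\Omega_k,u_k)\to(\Omega,u)$ in $\CC$, and that $P_k\in\partial\Omega_k$ tend to $P$. Then $u_k$ is $4\ve$-flat in $Q_{r/2}^-(P_k)$ for $k$ large. The lower bound is clear. For the upper bound, the compact set $\overline{Q^-_{3r/4}(P)}\cap\{(x-x_P)\cdot e\leq-3\ve r/2\}$ lies in $Z$, by the corkscrew points $A_\Omega^-$. So $u_k$ vanishes in a fixed neighborhood of it, and we use that $|\nabla u_k|\leq1$.
\end{rem}

\begin{lemma}\label{lemimp}
Let $\alpha=9/10$. There are $\rho,\ve_1>0$ such that if $0\in\partial\Omega$ and $u$ is $\ve$-flat in $Q_1^-$ in the direction $e_2$, with $\ve\leq\ve_1$, then $u$ is $\rho^\alpha\ve$-flat in $Q_\rho^-$ in a direction $e$ with $|e-e_2|\leq C\ve$.
\end{lemma}

\begin{proof}
Take a sequence of $\ve_k$-flat pairs with $\ve_k\to0$. The functions $v_k=(u_k-x_2)/\ve_k$ on $\overline{\Omega_k}\cap Q_1^-$ satisfy $|v_k|\leq1$. A subsequence converges locally uniformly in $Q_1^-\cap\{x_2>0\}$ to a caloric function. Let $v^*$ and $v_*$ be the upper and lower half-relaxed limits \cite{BP} of $v_k$ on $Q_1^-\cap\{x_2\geq0\}$, extended evenly in $x_2$. We claim that they are, respectively, a viscosity subsolution and supersolution of the heat equation in $Q_1^-$.

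Suppose that $\phi$ touches $v^*$ strictly from above at a point of $\{x_2=0\}$ where $\partial_t\phi>\Delta\phi$. We may assume that $\phi$ is even in $x_2$. For a small fixed $\eta>0$ and suitable large $k$, the function $v_k-\phi+\eta x_2$ has a local maximum relative to $\overline{\Omega_k}\cap Q_1^-$ at a nearby point $X_k$. Since $v_k$ is caloric in $\Omega_k$, we have $X_k\in\partial\Omega_k$, and so $|x_2|\leq\ve_k$ at $X_k$. Then $u_k\leq\Phi^+$ in a backward neighborhood of $X_k$, where
\[
\Phi=x_2+\ve_k(\phi-\eta x_2)+c_k,\qquad\Phi(X_k)=0,\qquad|\nabla\Phi(X_k)|=1-\eta\ve_k+O(\ve_k^2).
\]
A blow-up of $u_k$ at $X_k$ contradicts Lemma \ref{lemhalf}.

If $\phi$ touches $v_*$ strictly from below and $\partial_t\phi<\Delta\phi$, we find in the same way $X_k\in\partial\Omega_k$ and $\Phi=x_2+\ve_k(\phi+\eta x_2)+c_k$ with $\Phi(X_k)=0$, such that $u_k\geq\Phi$ on $\overline{\Omega_k}$ in a backward neighborhood of fixed size. On the segment going from $X_k$ in the direction $e_2$ up to $\{x_2=2\ve_k\}$, we have $\partial_2\Phi>1$. So this segment contains no other boundary point. It ends in $\Omega_k$, and hence $u_k\geq\Phi$ on it. This contradicts $|\nabla u_k|\leq1$ and proves the claim.

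Now $v^*=v_*$ off $\{x_2=0\}$, and thus almost everywhere on the parabolic boundary of $Q^-_{3/4}$. Comparing with the Poisson integral of these values, we get $v^*\leq v_*$. Hence $v_k$ converges uniformly on $\overline{\Omega_k}\cap Q^-_{1/2}$ to an even caloric function $v$ with $|v|\leq1$ and $v(0)=0$. With $a=\partial_1v(0)$, Taylor's formula gives, for $k$ large,
\[
|u_k-x_2-\ve_kax_1|\leq C\rho^2\ve_k\quad\text{on }\overline{\Omega_k}\cap Q_\rho^-.
\]
The part of $Q^-_\rho$ where $x_2+\ve_kax_1>C\rho^2\ve_k$ is connected, misses $\partial\Omega_k$ and meets $\Omega_k$, so it lies in $\Omega_k$. Thus $u_k$ is $2C\rho\ve_k$-flat in $Q_\rho^-$, and it suffices to fix $\rho$ with $2C\rho\leq\rho^\alpha$.
\end{proof}

A point $P\in\partial\Omega$ is \emph{regular} if, in a full neighborhood of $P$, $\Omega$ is the region on one side of a smooth graph $x_2=\psi(x_1,t)$ (after a rotation), $u$ is smooth up to this graph, and $|\nabla u|=1$ on it. At such a point $\nu=\nabla u$. The other boundary points form the closed set $\Sing$.

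\begin{propo}\label{propreg}
There are $\ve_0,c>0$ such that if $u$ is $\ve_0$-flat in $Q_r^-(P)$, then $P$ is regular. Moreover, $u$ and the graph satisfy uniform scale invariant estimates of every order in $Q^-_{cr}(P)$. In particular, $P$ is regular if some blow-up at $P$ equals $(x\cdot e)^+$ for $t\leq0$.
\end{propo}

\begin{proof}
Let $u$ be $\ve$-flat in $Q_1^-$ in the direction $e_2$, with $\ve$ small. We iterate Lemma \ref{lemimp} at each $P\in\partial\Omega\cap Q^-_{1/2}$. This gives $e(P)$, with $|e(P)-e_2|\lesssim\ve$, such that $u$ is $C\ve r^\alpha$-flat in $Q_r^-(P)$ in the direction $e(P)$ for all $r<1/2$. Given $Y\in\Omega\cap Q^-_{1/8}$, let $P$ be a nearest boundary point in the same slice and $r=\|Y-P\|$. Then $r\approx u(Y)$, and interior estimates in $Q^-_{r/2}(Y)$ give
\[
|\nabla u(Y)-e(P)|+r|D^2u(Y)|+r|\partial_tu(Y)|\lesssim\ve r^\alpha.
\]
So $u$ is parabolically $C^{1+\alpha}$ up to the boundary, $\partial_2u\geq1/2$, and $|\nabla u|=1$ on $\partial\Omega$.

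The hodograph function $\psi$, defined by $u(x_1,\psi(x_1,y,t),t)=y$, solves a uniformly parabolic problem
\[
\partial_t\psi=a_{ij}(\nabla\psi)\,\partial_{ij}\psi\ \text{ in }\{y>0\},\qquad\partial_y\psi=(1+(\partial_1\psi)^2)^{1/2}\ \text{ on }\{y=0\}.
\]
Since $|D^2\psi|+|\partial_t\psi|\lesssim y^{\alpha-1}$, we have $\psi\in W^{2,1}_5$. The difference quotients of $\psi$ in $x_1$ and $t$ are bounded in $L^5$. They solve linear oblique derivative problems with $C^\alpha$ leading and boundary coefficients, and with drifts bounded in $L^5$. As $5>4$ and $\alpha>1-1/5$, the $W^{2,1}_5$ estimates of \cite[Ch.~IV, \S9]{LSU} apply. Hence $\partial_1\psi,\partial_t\psi\in W^{2,1}_5\subset C^{1+1/5}$, and the equation gives $\psi\in C^{2+1/5}$. Schauder estimates then give all higher derivatives in a smaller backward cylinder.

By Remark \ref{remstab}, this argument also applies at nearby boundary points with later times. So we get a full neighborhood of $P$.
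\end{proof}

\begin{lemma}\label{lemhopf}
At every regular point $P$ we have $u_{\nu\nu}\leq0$. If $u_{\nu\nu}(P)=0$, then $u=((x-x_P)\cdot\nu(P))^+$ for $t\leq t_P$.
\end{lemma}

\begin{proof}
Let $e=\nu(P)$. The caloric function $1-\partial_eu\geq0$ vanishes at $P$, where its inner normal derivative is $-u_{\nu\nu}$. So $u_{\nu\nu}\leq0$.

In case of equality, Hopf's lemma and the strong maximum principle give $\nabla u=e$, and hence $\partial_tu=0$, on the component of $\Omega_{t_P}$ adjacent to $P$ and at all the points of $\Omega$ joined to it by a rising path. This component is then the half-plane $H=\{(x-x_P)\cdot e>0\}$. Continuing backward in time, $u=(x-x_P)\cdot e$ on $H\times(-\infty,t_P]$. Since $\Omega\cap\{t<t_P\}$ is connected, the lemma follows.
\end{proof}

\section{Comparison with curve shortening flow: the singular set is small}\label{sec:csf}

We recall the theorem of Gage--Hamilton and Grayson \cite{GH,Gr}. Under the curve shortening flow, a smooth Jordan curve remains smooth and embedded until it shrinks to a point, and the enclosed area decreases at rate $2\pi$. Also, disjoint curves remain disjoint. For a smooth Jordan domain $E$, we write $E(t)$ for the domains bounded by the evolving curves.

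\begin{lemma}\label{lemavoid}
Let $E(t)$, $t_0\leq t<T$, be such a flow, with extinction time $T$. If $\partial E(t_0)\subset Z_{t_0}$, then $\overline{E(t)}\subset Z_t$ for all $t\in[t_0,T)$.
\end{lemma}

\begin{proof}
Suppose that the curves meet $\overline\Omega$ for the first time at a point $P$, necessarily in $\partial\Omega$. Let $d(x,t)=\dist(x,\partial E(t))$, so that $u\leq d$ for $t_0\leq t\leq t_P$. On each side of the curve and close to it, $d$ is smooth and
\[
\partial_td-\Delta d=k-\frac{k}{1+kd}\geq0,
\]
where $k$ is the suitably signed curvature at the nearest point. So $d-u$ is non-negative and supercaloric on each side. It is positive near the curve at times before $t_P$, since $u$ vanishes there. By Hopf's lemma, $u\leq(1-c)d$ in a backward neighborhood of $P$, for some $c>0$.

Hence a blow-up $(\Omega_0,u_0)$ at $P$ satisfies $u_0\leq(1-c)|x\cdot e|$ for $t\leq0$. The connected set $\Omega_0\cap\{t<0\}$ lies on one side of $\{x\cdot e=0\}$. This contradicts Lemma \ref{lemhalf}, and so the curves stay in $Z$.

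If some $E(t)$ contained a point of $\Omega_t$, we could start there a rising path in $\Omega$ lasting beyond $T$. This path cannot cross the curves. So it would pass through the extinction point, which belongs to $\overline Z$, and this is impossible. Finally, $E(t)$ contains no point of $(\partial\Omega)_t$ either, because such points are limits of later points of $\Omega$.
\end{proof}

We consider the non-negative measure
\[
m=-u_{\nu\nu}\,\sigma|_{\partial\Omega\setminus\Sing}.
\]

\begin{lemma}\label{lemarea}
For all $P\in\partial\Omega$ and $r>0$, we have $m(Q_r(P))\lesssim r^2$.
\end{lemma}

\begin{proof}
By scaling, let $P=0$ and $r=1$. Put $A=A_Z^-(0,6M)$. Let $B(t)$ be the disc centered at $0$ of radius $(R^2-2t)^{1/2}$, which moves by curve shortening, and let $Z'=\{(x,t)\in Z:x\in B(t)\}$. By \eqref{john}, if $R$ is a large constant, every point of $Z\cap Q_1$ lies on a rising path in $Z'$ which starts at $A$ and lasts until time $1$.

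Lemma \ref{lemavoid} holds with $Z'$ in place of $Z$, since the flow stays inside $B(t)$. In particular, the components of $Z'_t$ are simply connected, and so they can be exhausted by smooth Jordan domains.

We claim that two rising paths $c_1,c_2$ in $Z'$ starting at $A$ lie in the same component of $Z'_t$ at each time $t$. On a compact interval of times, choose $\rho>0$ with $\overline{B(c_i(t),2\rho)}\subset Z'_t$. Then choose $\eta\leq\rho^2$ such that each $c_i$ moves less than $\rho$ in time $\eta$. If the claim holds at time $t_0$, take a smooth Jordan domain $E(t_0)\Subset Z'_{t_0}$ containing both closed discs. For $t\leq t_0+\eta$, the connected set $E(t)\subset Z'_t$ contains $B(c_i(t_0),\rho)$, by comparison with shrinking circles. So the claim holds up to time $t_0+\eta$, and we iterate.

For $|t|<1$, let $D(t)$ be the component of $Z'_t$ containing all these paths. Then $Z_t\cap B(0,1)\subset D(t)$. If $E(t_0)\Subset D(t_0)$ contains a point of one of the paths, we can continue that path inside the flow, and so $E(t)\subset D(t)$. Exhausting $D(t_0)$, we see that the bounded function
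\[
a(t)=|D(t)|+2\pi t
\]
is non-decreasing.

Now fix $t_0$, and let $I$ be a finite union of disjoint compact arcs of regular points in $(\partial\Omega)_{t_0}\cap B(0,1)$. Let $G(t_0)\subset\Omega_{t_0}$ be a union of smooth Jordan domains with disjoint closures, whose boundary coincides with $(\partial\Omega)_{t_0}$ near $I$. For a short time its flow $G(t)$ is smooth, and it is disjoint from every $E(t)$ as above. Therefore
\[
a(t)\geq a(t_0)+|G(t)\cap D(t)|.
\]
On $I$, let $\kappa$ be the tangential divergence of $\nu$, so that $\partial_tu=\Delta u=\kappa+u_{\nu\nu}$. In the direction $\nu$, the curve $\partial G(t)$ moves with velocity $-\kappa$, and $(\partial\Omega)_t$ moves with velocity $-\partial_tu$. So $G(t)$ and $Z_t$ overlap along $I$ in a strip of width $-u_{\nu\nu}\,(t-t_0)+o(t-t_0)$. At points of differentiability of $a$, this gives
\[
a'(t_0)\geq\int_I(-u_{\nu\nu})\,d\HH^1.
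\]
We take the supremum over $I$ and integrate in $t_0$.
\end{proof}

\begin{lemma}\label{lemlow}
For all $P\in\Sing$ and $r>0$, we have $m(Q_r(P))\gtrsim r^2$.
\end{lemma}

\begin{proof}
Otherwise there are pairs $(\Omega_k,u_k)\to(\Omega,u)$ in $\CC$ which are singular at $0$ and satisfy $m_k(Q_1)\to0$.

The limit has a regular point $Y\in Q_{1/2}$ with $t_Y>0$. To see this, take $A=A_Z^+(0,\rho)$ and $A'=A_\Omega^+(0,2M\rho)$ with $\rho$ small, so that $0<t_A<t_{A'}$. Consider closed discs centered at $x_A$ whose radius grows linearly in time, from $\rho/2M$ at time $t_A$ to $|x_A-x_{A'}|+\rho/2M$ at time $t_{A'}$. Let $Y$ be a point where they first meet $\overline\Omega$. By the corkscrew points $A_\Omega^-$, $Y$ lies on the boundary circle. Up to time $t_Y$, $u$ is at most the distance to the disc. Thus a blow-up at $Y$ is at most $(x\cdot e)^+$ for $t\leq0$, and $Y$ is regular by Lemma \ref{lemhalf} and Proposition \ref{propreg}.

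By Remark \ref{remstab} and Proposition \ref{propreg}, the convergence is smooth near $Y$. Hence $u_{\nu\nu}(Y)=0$. Lemma \ref{lemhopf} gives $u=(x\cdot e)^+$ for $t\leq0$. Then $0$ is a regular point of $u_k$ for large $k$, which is a contradiction.
\end{proof}

\begin{coro}\label{coromink}
For each compact $S\subset\Sing$, the parabolic $\rho$-neighborhood of $S$ has Lebesgue measure $o(\rho^2)$ as $\rho\to0$.
\end{coro}

\begin{proof}
Let $S_\rho$ be this neighborhood, and let $N$ be the cardinality of a maximal $\rho$-separated subset of $S$. By Lemma \ref{lemlow},
\[
|S_\rho|\lesssim N\rho^4\lesssim\rho^2\,m(S_\rho).
\]
Since $m$ is locally finite by Lemma \ref{lemarea}, $m(S_\rho)\to m(S)=0$.
\end{proof}

\section{The monotonicity formula of Weiss: blow-downs are self-similar}\label{sec:weiss}

Let $0\in\partial\Omega$. For $t<0$ we introduce the variables
\[
y=\frac{x}{\sqrt{-2t}},\qquad s=-\log\sqrt{-2t},\qquad F(y,s)=\frac{u(x,t)}{\sqrt{-2t}}.
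\]
Put $L=\Delta-y\cdot\nabla$ and $\gamma=e^{-|y|^2/2}$. Then $F_s=LF+F$ in $\{F>0\}$, $|\nabla F|\leq1$ and $F\lesssim1+|y|$. The energy of Weiss \cite{We} is
\[
W(s)=\int\mathcal E\,\gamma\,dy,\qquad\mathcal E=|\nabla F|^2-F^2+\chi_{\{F>0\}}.
\]
It is a bounded function. Below, $F_s$ denotes the classical derivative in $\{F>0\}$, extended by zero.

\begin{propo}\label{propweiss}
In the sense of distributions, $W'=-2\int F_s^2\,\gamma\,dy$.
\end{propo}

\begin{proof}
Let $\eta(y,s)$ be smooth, compactly supported, and zero near the singular set. Then
\begin{equation}\label{energy}
\iint\mathcal E\,\eta_s\,\gamma=2\iint\bigl(F_s^2\,\eta+F_s\,\nabla F\cdot\nabla\eta\bigr)\gamma.
\end{equation}
Indeed, differentiate $\int\mathcal E\eta\gamma\,dy$ in $s$. On the free boundary $\mathcal E=2$ and the outward velocity is $F_s$, so its motion contributes $2\int_{\partial\{F>0\}}F_s\eta\gamma$. This cancels the boundary term that arises on integrating $2\nabla F\cdot\nabla F_s\,\eta\gamma$ by parts.

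By Corollary \ref{coromink}, there are smooth functions $0\leq\xi_\rho\leq1$ vanishing near the singular set, with $\xi_\rho\to1$ a.e., such that
\[
|\nabla\xi_\rho|^2+|\partial_s\xi_\rho|\to0\quad\text{in }L^1_{loc}.
\]
Take $\eta=\zeta^2\xi_\rho^2$ with $\zeta\in C_c^\infty$. By Cauchy's inequality and Fatou's lemma, $F_s\in L^2_{loc}$. Applying \eqref{energy} to $\eta\xi_\rho$ and letting $\rho\to0$, we now get \eqref{energy} for every $\eta\in C_c^\infty$. Finally, take $\eta=\theta(s)\zeta(y/R)^2$ with $\theta\geq0$ and $\zeta=1$ near $0$. Cauchy's inequality bounds $\iint F_s^2\eta\gamma$ uniformly in $R$, and we let $R\to\infty$.
\end{proof}

We call $(\Omega,u)\in\CC$ \emph{self-similar} if $0\in\partial\Omega$ and $F$ does not depend on $s$. By Proposition \ref{propweiss}, this happens exactly when $W$ is constant.

\begin{coro}\label{coroself}
Every blow-up and every blow-down is self-similar. Its energy is $W(+\infty)$ for a blow-up and $W(-\infty)$ for a blow-down.
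\end{coro}

\begin{proof}
Dilation by $r$ replaces $W(s)$ by $W(s-\log r)$. By Lemma \ref{lemcomp} and dominated convergence, the energies converge in $L^1_{loc}(ds)$. Since $W$ is monotone and bounded, the limit is the stated constant.
\end{proof}

\section{Self-similar solutions are flat in the plane}\label{sec:shrink}

The goal of this section is the following result.

\begin{propo}\label{propshrink}
If $(\Omega,u)\in\CC$ is self-similar, then $u=(x\cdot e)^+$ for $t\leq0$, for some unit vector $e$.
\end{propo}

Let $f=u(\cdot,-1/2)$, $D=\{f>0\}$ and $\Gamma=\partial D$. In $D$ we have $Lf+f=0$. We set
\[
w=\partial_tu(\cdot,-1/2)=\Delta f=y\cdot\nabla f-f.
\]
Differentiating the equation, we obtain
\begin{equation}\label{ders}
L\,\partial_if=0,\qquad L\,D^2f=D^2f,\qquad Lw=w,\qquad\nabla w=D^2f\,y.
\end{equation}

\begin{lemma}\label{lemcurve}
The set $\Gamma$ is a single smooth, unbounded, properly embedded curve. If $f$ is invariant in some direction, then $f=(y\cdot e)^+$. In any case, $u$ is smooth up to the boundary near each point $(x,0)\in\overline\Omega$ with $x\neq0$, and
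\begin{equation}\label{decay}
|D^jf(y)|\leq C_j(1+|y|)^{1-j}\quad\text{in }\overline D,
\end{equation}
with constants that may depend on $f$.
\end{lemma}

\begin{proof}
A singular point with $t<0$ would produce, by dilation, a singular point at every negative time along a curve. This contradicts Corollary \ref{coromink}. So $\Gamma$ is smooth.

As $\Omega\cap\{t<0\}$ and $Z\cap\{t<0\}$ are connected, so are $D$ and $D'=\R^2\setminus\overline D$. Each component of $\Gamma$ separates the plane, so there is only one. If it were bounded, then one of $D,D'$ would be bounded. A rising path starting in that phase and lasting until a positive time would pass through $0\in\partial\Omega$, which is impossible.

If $f$ depends only on $y_2$, then $D$ is a half-plane and $w'=y_2f''=y_2w$. Since $w=y_2f'-f$ grows at most linearly, $w=0$. So $f$ is linear and homogeneous in $D$, with slope $1$.

Let $(x_0,0)\in\partial\Omega$ with $x_0\neq0$, and put $u_r(x,t)=u(x_0+rx,r^2t)/r$. For $a\in\R$, $\lambda=1+ar>0$ and $t\leq0$, self-similarity gives
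\[
u_r(\lambda x+ax_0,\lambda^2t)=\lambda\,u_r(x,t).
\]
Thus a blow-up at $(x_0,0)$ is invariant in the direction $x_0$ for $t\leq0$. It is self-similar by Corollary \ref{coroself}, and hence flat by the previous paragraph. So $(x_0,0)$ is regular. Now \eqref{decay} follows from the compactness of the unit circle and the identity $f(y)=|y|\,u\bigl(y/|y|,-1/(2|y|^2)\bigr)$.
\end{proof}

From now on we suppose that $f$ is not of the form $(y\cdot e)^+$. By Lemma \ref{lemhopf}, $f_{\nu\nu}<0$ on $\Gamma$.

Parametrize $\Gamma$ by arc length $\ell$, with $D'$ on the left, and let $T$ be the unit tangent. Then $\nu'=\kappa T$ and $T'=-\kappa\nu$. Put $p=y\cdot\nu$ and $q=y\cdot T$, so that $p'=\kappa q$ and $q'=1-\kappa p$. Since $f=0$ and $\nabla f=\nu$ on $\Gamma$, we have there
\begin{equation}\label{bdry}
w=p,\qquad D^2f=\kappa\,T\otimes T+(p-\kappa)\,\nu\otimes\nu,\qquad\kappa>p.
\end{equation}
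By \eqref{decay}, $p\to0$ as $\ell\to\pm\infty$. As $p^2+q^2=|y|^2$ and $q=(|y|^2/2)'$, it follows that $q\to\pm\infty$.

The inequality $\kappa>p$ takes the place of the convexity used in \cite{CJK} and \cite{AMT}. It says that $D'$ is strictly convex wherever $\Gamma$ is tangent to a line through the origin. For a single unbounded curve, this has the following consequence.

\begin{lemma}\label{lemstar}
We have $p\leq0$ on $\Gamma$.
\end{lemma}

\begin{proof}
There are arbitrarily large $\ell$ with $p(\ell)<0$. Otherwise, for large $\ell$ we would have $p\geq0$ and $p'=\kappa q>0$, contradicting $p\to0$. The same holds at the other end.

Since $\Gamma$ might pass through the origin, we use a nearby center $z\notin\Gamma$, $|z|\leq1$. Define a continuous angle $\vartheta(\ell)$ by
\[
y-z=|y-z|\,(\cos\vartheta\;T+\sin\vartheta\;\nu).
\]
With $p_z=(y-z)\cdot\nu$, we have $\vartheta'=\kappa-p_z/|y-z|^2$. Modulo $2\pi$, the angle $\vartheta$ tends to $\pi$ at $-\infty$ and to $0$ at $+\infty$, uniformly in $z$. We normalize $\vartheta(-\infty)=-\pi$.

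For $R$ large, $D'\cap B(z,R)$ is bounded by one arc of $\Gamma$ and one circular arc, of angle $\alpha_R$ say. These arcs meet at nearly right angles. The Gauss--Bonnet formula and the winding number around $z$ give
\[
\int_{\Gamma\cap B(z,R)}\kappa+\alpha_R=\pi+o(1),\qquad\int_{\Gamma\cap B(z,R)}\frac{p_z}{|y-z|^2}+\alpha_R=2\pi\chi_{D'}(z).
\]
Subtracting, we see that $\vartheta(+\infty)$ is $0$ or $-2\pi$.

Choose $\ell_-<0<\ell_+$ with $p(\ell_\pm)<0$, so far out that $\vartheta(\ell_\pm)$ is within $\pi/4$ of $\vartheta(\pm\infty)$ for every $z$. If $z$ is close enough to $0$, then $p_z(\ell_\pm)<0$ and $\kappa>p_z$ on $[\ell_-,\ell_+]$. Hence, on this interval, $\vartheta'>0$ whenever $\vartheta\in\pi\mathbb Z$.

Since $p_z(\ell_-)<0$, we have $\vartheta(\ell_-)\in(-\pi,-3\pi/4)$. So $\vartheta>-\pi$ on the whole interval. This rules out $\vartheta(+\infty)=-2\pi$, and $p_z(\ell_+)<0$ gives $\vartheta(\ell_+)\in(-\pi/4,0)$. As $\vartheta$ cannot come back after reaching $0$, it stays in $(-\pi,0)$. That is, $p_z<0$ on $[\ell_-,\ell_+]$. Let $z\to0$ and then $\ell_\pm\to\pm\infty$.
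\end{proof}

\begin{lemma}\label{lemw}
There is $c>0$ such that $w\leq-c/(1+|y|)$ in $\overline D$.
\end{lemma}

\begin{proof}
We know that $Lw=w$, that $w\leq0$ on $\Gamma$, and that $w\to0$ at infinity. So $w\leq0$. If $w\equiv0$, then $p\equiv0$ and $\kappa q\equiv0$, contradicting $\kappa>p$. Hence $w<0$ in $D$, which means that $\partial_tu<0$ in $\Omega\cap\{t<0\}$. By the strong maximum principle, this also holds in $\Omega\cap\{t=0\}$.

At regular points, differentiating $|\nabla u|=1$ along the motion of the boundary gives $\partial_\nu\partial_tu=u_{\nu\nu}\,\partial_tu$. By Hopf's lemma, $\partial_tu<0$ at all regular points with $t\leq0$. So $\partial_tu\leq-c$ in $\overline\Omega$ near $\{|x|=1,\,t=0\}$, and the lemma follows by scaling.
\end{proof}

\begin{lemma}\label{lemconc}
We have $D^2f\leq0$ in $\overline D$.
\end{lemma}

\begin{proof}
The symmetric matrix $N=D^2f/w$ has trace $1$. By \eqref{decay} and Lemma \ref{lemw}, $N$ and $\nabla N$ are bounded. Let $-\tau\leq1+\tau$ be its eigenvalues. We have to show that $\tau\leq0$.

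Put $\mu=w^2\gamma$ and $\dv_\mu X=\mu^{-1}\dv(\mu X)$. By \eqref{ders},
\[
\dv_\mu\nabla N_{ij}=0,\qquad\nabla\log|w|=Ny,\qquad\nabla\log\mu=(2N-I)y.
\]
On the set $\{\tau>0\}$ the eigenvalues are simple and smooth. We define there
\[
V=\frac{(2N-I)y}{1+2\tau}.
\]
At a given point, choose coordinates in which $N=\operatorname{diag}(-\tau,1+\tau)$. Then $V=(-y_1,y_2)$, and in particular $|V|=|y|$.

The tensor $\partial_{ijk}f/w=\partial_kN_{ij}+N_{ij}(Ny)_k$ is symmetric in all its indices. Therefore
\[
\partial_1N_{12}=-\partial_2\tau-\tau(1+\tau)y_2,\qquad\partial_2N_{12}=\partial_1\tau-\tau(1+\tau)y_1.
\]
The second order perturbation formula for a simple eigenvalue then gives
\begin{equation}\label{Ltau}
\dv_\mu\nabla\tau=\frac{2|\nabla N_{12}|^2}{1+2\tau}=\frac{2\,|\nabla\tau+\tau(1+\tau)V|^2}{1+2\tau}.
\end{equation}
Tracing the same tensor, we get $\dv N=(N-N^2)y=-\tau(1+\tau)y$. Hence
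\begin{equation}\label{divV}
\dv_\mu\bigl((1+2\tau)V\bigr)=-2\tau(1+\tau)|y|^2+(1+2\tau)^2|y|^2=(1+2\tau+2\tau^2)|y|^2.
\end{equation}

Next, consider a point of $\Gamma$ where $\tau>0$. By \eqref{bdry} and Lemma \ref{lemw}, $N_{\nu\nu}=(p-\kappa)/p>0$. So $-\tau=N_{TT}=\kappa/p$, and $V\cdot\nu=p$. Differentiating $\nabla f=\nu$ twice along $\Gamma$ yields $f_{TT\nu}=\kappa(p-2\kappa)$. Also, $w_\nu=p(p-\kappa)$ by \eqref{ders}. Thus
\begin{equation}\label{flux}
\partial_\nu\tau=-\frac{f_{TT\nu}}{w}+\frac{\kappa\,w_\nu}{w^2}=\frac{\kappa^2}{p}=\tau^2\,V\cdot\nu.
\end{equation}

We now consider the vector field $X=\tau^+(\nabla\tau-\tau^2V)$, extended by zero where $\tau\leq0$. It is locally Lipschitz in $\overline D$ and grows at most linearly. By \eqref{flux} it is tangent to $\Gamma$. Using \eqref{Ltau} and \eqref{divV}, we compute in $\{\tau>0\}$:
\begin{align*}
\dv_\mu X&=|\nabla\tau|^2+\frac{2\tau\,|\nabla\tau+\tau(1+\tau)V|^2}{1+2\tau}\\
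&\qquad-\frac{(3\tau^2+4\tau^3)\,V\cdot\nabla\tau+\tau^3(1+2\tau+2\tau^2)|y|^2}{1+2\tau}\\
&=\frac{1+4\tau}{1+2\tau}\,|\nabla\tau|^2+\frac{\tau^2}{1+2\tau}\,V\cdot\nabla\tau+\tau^3|y|^2\;\geq\;\frac12\,\tau^3|y|^2.
\end{align*}
In the last step we used Cauchy's inequality and $\tau\leq(1+2\tau)^2$. Since $\mu$ has Gaussian decay, the divergence theorem gives $\int_D(\tau^+)^3|y|^2\mu\,dy\leq0$. So $\tau\leq0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{propshrink}]
By Lemma \ref{lemconc} and \eqref{bdry}, $\kappa\leq0$. So $D$ is convex and $f$ is concave in $D$. Being unbounded, $D$ contains a ray in some fixed direction $e$ from each of its points. Since $f$ is concave and positive on these rays, $\partial_ef\geq0$.

By \eqref{bdry}, both $\partial_ef$ and $w$ satisfy the boundary condition $\partial_\nu v=(p-\kappa)v$ on $\Gamma$. Green's identity and \eqref{ders} give
\[
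\int_Dw\,\partial_ef\,\gamma\,dy=\int_D\bigl(\partial_ef\,Lw-w\,L\partial_ef\bigr)\gamma\,dy=0.
\]
As $w<0$, we conclude that $\partial_ef\equiv0$. By Lemma \ref{lemcurve}, $f$ is then a half-plane solution, contrary to our assumption.
\end{proof}

\section{The proofs of Theorems \ref{teo1} and \ref{teo2}}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem \ref{teo2}]
Let $P\in\partial\Omega$, and let $W$ be the energy centered at $P$. By Corollary \ref{coroself} and Proposition \ref{propshrink}, the blow-ups and blow-downs at $P$ are half-plane solutions for $t\leq0$. All of these have the same energy, so $W(+\infty)=W(-\infty)$. Hence $W$ is constant, and $u$ is itself self-similar around $P$. By Proposition \ref{propshrink} again, $u=((x-x_P)\cdot e)^+$ for $t\leq t_P$. Since $t_P$ can be taken arbitrarily large, the theorem follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teo1}]
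Let $P_k$ and $r_k\to0$ be arbitrary, as in Section \ref{sec:blow}. It is enough to show that, along a subsequence, the flatness of $\partial\Omega$ and the mean oscillation of $\nu$ in $Q_{r_k}(P_k)$ tend to zero.

By Proposition \ref{propblow} and Theorem \ref{teo2}, we may assume that $\Omega_k\to\{x\cdot e>0\}$ and $u_k\to(x\cdot e)^+$. This proves the assertion about flatness.

By \eqref{sigmalim}, $\sigma_k$ converges weakly to the surface measure $\sigma_\infty$ of the plane $\{x\cdot e=0\}$. Let $\nu_k$ be the normal of $\Omega_k$, and take $\eta\in C_c^\infty$ with $\eta\geq\chi_{Q_1}$. Then
\[
\int_{Q_1}|\nu_k-e|^2\,d\sigma_k\leq2\int\eta\,(1-\nu_k\cdot e)\,d\sigma_k=2\int\eta\,d\sigma_k+2\int_{\Omega_k}\partial_e\eta.
\]
The right hand side tends to $2\int\eta\,d\sigma_\infty+2\int_{\{x\cdot e>0\}}\partial_e\eta=0$. Since $\sigma_k(Q_1)\approx1$, we are done.
\end{proof}

\section{Counterexample for $n\geq4$}\label{sec:counter}

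The definitions of Section \ref{sec:prelim} extend to $\R^n\times\R$ in the obvious way, and the elliptic counterexample carries over. Hong \cite{Ho} found a non-flat cone
\[
C=\{x\in\R^4:x_1^2+x_2^2>a\,(x_3^2+x_4^2)\},
\]
for a suitable $a>0$, which supports a positive harmonic function $v$ with $v=0$ on $\partial C$ and $|\nabla v|=1$ on $\partial C\setminus\{0\}$. It is checked in \cite[Section 10]{AMT} that $C\times\R^{n-4}$ is a two-sided chord-arc domain whose normal is not in VMO. Its boundary is uniformly rectifiable by \cite{DJ}.

The static domain $\Omega=C\times\R^{n-4}\times\R$ is therefore a two-sided parabolic chord-arc domain. The function $v$, regarded as independent of the other variables, is a Green function with pole at infinity, and $h\equiv1$. But $\Omega$ is invariant under dilations and is not a half-space, so both conclusions of Theorem \ref{teo1} fail.

For $n=3$, Theorem B rules out static counterexamples. However, Sections \ref{sec:csf} and \ref{sec:shrink} rely on the Gauss--Bonnet formula for plane curves, and we do not know whether Theorem \ref{teo1} holds in this case.

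\end{document}
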